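# Kinetic shock profiles and stability of weak Riemann patterns for the full Euler–Vlasov–Fokker–Planck system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an inviscid gas that exchanges momentum and energy with a Vlasov–Fokker–Planck particle phase. We prove that every weak Lax shock of the equilibrium system has a nonnegative, locally unique kinetic profile, although the gas passes through a sonic point inside it. We then prove that every weak Riemann pattern without shear is asymptotically stable on $\mathbb R\times\mathbb T^2$. The pattern may contain a contact wave and a shock or a rarefaction in each acoustic family. No zero-mass condition and no relation between the wave strengths is required.

## 1. Introduction

On $\Omega=\mathbb R\times\mathbb T^2$, with $v\in\mathbb R^3$ and $E_g=\frac32\theta_g+\frac12|u_g|^2$, consider the spray model of [B+] in the form studied in [LWW]:

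$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u_g)=0,\\
&(\rho u_g)_t+\operatorname{div}(\rho u_g\otimes u_g)+\nabla(\rho\theta_g)=\rho\textstyle\int (v-u_g)f\,dv,\\
&(\rho E_g)_t+\operatorname{div}\big(\rho u_g(E_g+\theta_g)\big)=\rho\textstyle\int\big((v-u_g)\cdot v-3\theta_g\big)f\,dv,\\
&f_t+v\cdot\nabla f=\rho\operatorname{div}_v\big((v-u_g)f+\theta_g\nabla_vf\big).
\end{aligned}\tag{1.1}
$$

We write it as $U_t+\sum_j\partial_jF_j(U)=Q(U)$, with $U=(\rho,\rho u_g,\rho E_g,f)$.

An *equilibrium* has $u_g=u$, $\theta_g=\theta$ and $f=\mathcal M_{n,u,\theta}$, the Maxwellian with density $n$, velocity $u$ and temperature $\theta$. On equilibria, the six conservation laws of (1.1) become the Euler equations of a monatomic gas with density $\varrho=\rho+n$, pressure $P=\varrho\theta$ and a transported mass fraction $Y=n/\varrho$. Their Riemann problem is solved by a 1-wave, a contact discontinuity and a 3-wave. We ask whether these patterns describe the large-time behavior of (1.1).

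### Previous results

- **Constant states.** Duan–Liu [DL] proved stability for the barotropic model. Li–Ni–Xin [LNX] proved it with energy exchange and density-independent friction.
- **Rarefactions.** A single planar rarefaction was treated in [LWaW] for the barotropic model, and by H. Li, D. Wang and T. Wang [LWW] for (1.1). The latter is the best previous result on waves for (1.1). Its authors note that shocks and contact waves need further arguments.
- **Fluid-particle shocks.** Domelevo–Roquejoffre [DR] treated a viscous Burgers–Vlasov model. Goudon–Lafitte–Mascia [GLM] constructed profiles for hydrodynamic approximations of the barotropic model.
- **Other kinetic profiles.** These are known for the Boltzmann equation [CN, LY, PZ] and the Landau equation [ABN], where transport is linear. Finite-dimensional quasilinear relaxation systems with characteristic speeds were treated by Nash–Moser iteration [MTZ].
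- **Composite waves in other models.** The rarefaction–contact–shock pattern is stable in one dimension for the Navier–Stokes–Fourier [KVW], Boltzmann [WY] and radiative Euler [CE] equations. The multidimensional results on composite waves surveyed in [KMV] concern viscous systems and contain no contact wave.

### Results

Fix an equilibrium $U_*$ with $\rho_*,n_*>0$. By scaling and Galilean invariance, assume $\rho_*+n_*=1$, $u_*=0$ and $\theta_*=1$. The torus has arbitrary periods and normalized measure. Constants may depend on $n_*$ and on the periods.

Let $M=\mathcal M_{1,0,1}$ and $\mathcal H=\mathbb R^5\times L^2(M^{-1}dv)$, with norm $|\cdot|$. Let $\mathcal H_+$ have the norm
$$|U|_+^2=|U|^2+\int(|\nabla_vf|^2+|v|^2f^2)M^{-1}dv,$$
and let $\mathcal H_-$ be its dual. We write $\|\cdot\|_k$ and $\|\cdot\|_{k,\pm}$ for the norms of $H^k(\Omega;\mathcal H)$ and $H^k(\Omega;\mathcal H_\pm)$, and $\|\cdot\|=\|\cdot\|_0$. A superscript $0$ denotes the average over $\mathbb T^2$. **All end states below are equilibria with $u_2=u_3=0$.**

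**Theorem 1 (shock profiles).** For every $k\ge4$ there are $\varepsilon_1,\varepsilon_2>0$ with the following property. Let $(U_l,U_r,s)$ be a Lax shock of the equilibrium system with $|U_l-U_*|+|U_r-U_*|\le\varepsilon_1$. Then (1.1) has a travelling wave $U^S(x_1-st)$ with
$$U^S\in C^k(\mathbb R;\mathcal H_+),\qquad U^S(-\infty)=U_l,\qquad U^S(+\infty)=U_r,\qquad f^S\ge0 .$$
Up to translation, it is the only $C^1$ profile of this shock with $\sup(|U-U_*|_++|U'|_+)\le\varepsilon_2$.

The gas and the mixture have the same sound speed $\sqrt{5\theta/3}$. By Lax's inequalities, a characteristic speed of the gas therefore crosses $s$ inside the profile. Theorem 1 shows that no subshock forms there.

Given end states $U_\pm$, put $U^\sharp=U_-+\chi_0(x_1)(U_+-U_-)$. Here $\chi_0$ is a fixed smooth nondecreasing function, equal to $0$ for $x_1\le-1$ and to $1$ for $x_1\ge1$. We describe solutions in the *averaged mass coordinate* $y(t,x_1)$, defined by
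$$\partial_{x_1}y=\varrho^0,\qquad \partial_ty=-\Big(\rho u_{g,1}+\int v_1f\,dv\Big)^0,\qquad y(0,0)=0,\tag{1.2}$$
where $\varrho=\rho+\int f\,dv$. For planar solutions this is the usual Lagrangian coordinate.

Let $U_-,U_{m-},U_{m+},U_+$ be the constant states of the Riemann solution, and set
$$\bar U(t,y)=U^1+U^2+U^3-U_{m-}-U_{m+}.\tag{1.3}$$
Here $U^2$ is a diffusive contact wave. For $i=1,3$, $U^i$ is either a smoothed rarefaction or the profile of Theorem 1 shifted by $X_i(t)$. These waves are defined in Section 4, and any of them may be absent.

**Theorem 2 (stability).** There are $\varepsilon_0,C>0$ with the following property. Suppose $|U_\pm-U_*|\le\delta$, $f_0\ge0$ and $\delta+\|U_0-U^\sharp\|_3\le\varepsilon_0$. Then (1.1) has a unique global solution with data $U_0$ and
$$U-U^\sharp\in C([0,\infty);H^3(\Omega;\mathcal H))\cap L^2_{\rm loc}([0,\infty);H^3(\Omega;\mathcal H_+)),$$
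and $f\geq0$. There are $C^1$ shifts $X_i$ such that, in the variables $(y,x_2,x_3)$,
$$\sup_{t\geq 0}\|U-\bar U\|_3^2\le C\big(\|U_0-U^\sharp\|_3^2+\delta^{1/3}\big),\qquad \lim_{t\to\infty}\Big(\sup_\Omega|U-\bar U|+\sum_i|\dot X_i|\Big)=0 .$$

To my knowledge, Theorem 1 is new, and so is every nonconstant case of Theorem 2 except the pure rarefaction patterns considered in [LWW].

### Method

The key idea comes from [LWW]. One decomposes the solution around a local Maxwellian so that the microscopic part lies in a fixed space. Relaxation of the velocity and temperature differences then passes the particles' Chapman–Enskog dissipation to the inviscid gas. For shocks we need this dissipation with its sharp constant.

We also use the splitting along a generalized kernel from [CN], positivity through stability from [LY], weights and shifts from [KV, KVW, KMV], Gaussian multipliers from [HLM], and a compensating functional as in [BZ].

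## 2. Structure of the system

### 2.1 Symmetry and relaxation

Describe a tangent vector $U'$ at $U_*$ by $\rho',u_g',\theta_g'$ and
$$f'=\big(n'+n_*u_p'\cdot v+\tfrac12n_*\theta_p'(|v|^2-3)\big)M+G,\qquad \int(1,v,|v|^2)G\,dv=0 .$$
Here $u_p,\theta_p$ denote the particle velocity and temperature. Let $\eta_g=\rho(\ln\rho-\frac32\ln\theta_g)$. We give $\mathcal H$ the inner product $\eta_g''(U_*)\oplus L^2((n_*M)^{-1})$, that is,
$$|U'|^2=\frac{\rho'^2}{\rho_*}+\frac{n'^2}{n_*}+\rho_*\big(|u_g'|^2+\tfrac32\theta_g'^2\big)+n_*\big(|u_p'|^2+\tfrac32\theta_p'^2\big)+\int\frac{G^2}{n_*M}.$$

Let $S(U)=\eta_g''(U_*)^{-1}\eta_g''(U)\oplus I$. It is self-adjoint and positive, $S(U_*)=I$, and $S\,DF_j$ is symmetric. In particular $A_j=DF_j(U_*):\mathcal H_+\to\mathcal H$ is symmetric.

Linearizing (1.1) shows that $L=DQ(U_*):\mathcal H_+\to\mathcal H_-$ is symmetric, with
$$|U'|_L^2:=-\langle LU',U'\rangle=\rho_*n_*\big(|u_p'-u_g'|^2+3|\theta_p'-\theta_g'|^2\big)+\frac{\rho_*}{n_*}\int M\Big|\nabla_v\frac GM\Big|^2 .$$
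Thus $N=\ker L$ has dimension six. Let $\Pi_0$ be the orthogonal projection onto $N$, and $\Pi_1=I-\Pi_0$. Expanding $G$ in Hermite functions gives
$$|U'|_L^2\ge c|\Pi_1U'|_+^2.\tag{2.1}$$

The six conserved densities are the two masses, the total momentum and the total energy. They annihilate $Q$, hence the range of $L$, so their Riesz representatives span $N$. Therefore $\Pi_0Q=0$, and $W=\Pi_0U$ encodes exactly these densities.

### 2.2 Macro-micro decomposition

Let $E(W)\in\mathcal H_+$ be the equilibrium with conserved densities $W$, and let $\varrho,u,\theta,Y,P$ be its parameters. Then $DE(W_*)$ is the inclusion of $N$. Put
$$m(U)=U-E(W)\in N^\perp,\qquad F^{eq}(W)=\Pi_0F_1(E(W)),\qquad R(U)=\Pi_0F_1(U)-F^{eq}(W).$$

The map $Q$ is linear in $f$, with coefficients depending smoothly on the gas state. Subtracting $Q(E(W))=0$, and arguing likewise for $R$, gives
$$Q(U)=\mathcal L(U)m(U),\quad R(U)=\mathcal R(U)m(U),\qquad \mathcal L(U_*)=L,\quad\mathcal R(U_*)=\Pi_0A_1.\tag{2.2}$$
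The operators $\mathcal L(U):\mathcal H_+\to\mathcal H_-$ and $\mathcal R(U):\mathcal H\to N$ are smooth functions of the gas state and $W$ alone. By (2.1), $|m(U)|_+\le C|Q(U)|_-$ near $U_*$.

### 2.3 Lagrangian variables

Let $\tau=1/\varrho$ and
$$V(W)=(\tau,\ u,\ \tfrac32\theta+\tfrac12|u|^2,\ Y),\qquad \Phi(V)=(-u_1,\ P\mathbf e_1,\ Pu_1,\ 0).$$
We identify $\mathbb R^6$ with $N$ through $DV(W_*)$. The total mass flux is itself a conserved density, so $R=(0,R_u,R_E,R_Y)$. On such vectors, $DV(W)$ acts as multiplication by $\tau$.

For any function $U(t,y)$, set
$$\mathcal A(U)=\varrho\,(DF_1(U)-u_1),\qquad \mathcal P[U]=U_t+\mathcal A(U)U_y-Q(U).$$
Planar solutions in the mass coordinate satisfy $\mathcal P[U]=0$. With $\Pi_W=I-DE(W)\Pi_0$, the chain rule gives
$$V_t+\Phi(V)_y+R(U)_y=DV(W)\Pi_0\mathcal P[U],\tag{2.3}$$
$$m_t+\Pi_W\mathcal A(U)U_y-Q(U)=\Pi_W\mathcal P[U].\tag{2.4}$$

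Describe $q\in N$ by the variations $(\phi,\psi,\zeta,\chi)$ of $(\tau,u,\theta,Y)$. Then
$$|q|^2=\phi^2+|\psi|^2+\tfrac32\zeta^2+\frac{\chi^2}{\rho_*n_*},\qquad \Pi_0A_1q=D\Phi(V_*)q=\big(-\psi_1,(\zeta-\phi)\mathbf e_1,\tfrac23\psi_1,0\big).\tag{2.5}$$
With $c_*=\sqrt{5/3}$, the nonzero eigenvalues are $\lambda_1=-c_*$ and $\lambda_3=c_*$. Their unit eigenvectors are
$$r_1=\sqrt{3/10}\,(1,c_*\mathbf e_1,-\tfrac23,0),\qquad r_3=\sqrt{3/10}\,(-1,c_*\mathbf e_1,\tfrac23,0).$$
In both Eulerian and Lagrangian form, the derivative of the $i$-th characteristic speed along $r_i$ is $\Lambda=2\sqrt2/3$.

### 2.4 Effective dissipation

By (2.1) and Lax–Milgram, we can define $\mathcal T(W):N\to\mathcal H_+\cap N^\perp$ by
$$DQ(E(W))\,\mathcal T(W)=\Pi_W\mathcal A(E(W))DE(W).\tag{2.6}$$

**Lemma 2.1.** If $U=E(W)+\mathcal T(W)W_y$, then, up to smooth terms of order $|W_y|^2$,
$$R_u=-\frac{nP}{2\rho}\big(\tfrac43u_1,u_2,u_3\big)_y,\qquad R_E=u\cdot R_u-\frac{5nP}{6\rho}\theta_y,\qquad R_Y=-PY_y .$$

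The first two formulas correspond to [LWW, Lemma 2.1].

*Proof.* Let $\mathcal M=\mathcal M_{n,u,\theta}$. For a tangent vector at $E(W)$, let $\Delta$ be the variation of $u_p-u_g$. Let $G$ be the part of its kinetic component orthogonal to $(1,v,|v|^2)\mathcal M$ in $L^2(\mathcal M^{-1})$. Both vanish on the range of $DE(W)$.

The operator $DQ(E(W))$ multiplies $\Delta$ by $-\varrho$. It multiplies the Hermite component of $G$ of degree $j$ by $-j\rho$. For the vector $\partial F_1(E(W))$, where $\partial=\varrho\partial_y$, and with $\tilde v=(v-u)/\sqrt\theta$,
$$\Delta=\theta\,\partial\ln(n/\rho)\,\mathbf e_1,\qquad G=\Big[\sum_j\big(\tilde v_1\tilde v_j-\tfrac13\delta_{1j}|\tilde v|^2\big)\partial u_j+\tilde v_1(|\tilde v|^2-5)\frac{\partial\theta}{2\sqrt\theta}\Big]\mathcal M .$$
So (2.6) divides $\Delta$ by $-\varrho$, and the two parts of $G$ by $-2\rho$ and $-3\rho$. To first order in $m$,
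$$R_Y=\frac{\rho n}{\varrho}\Delta_1,\qquad R_u=\int v_1vG\,dv,\qquad R_E=\frac12\int v_1|v|^2G\,dv.$$
Evaluating the Gaussian moments gives the formulas. ∎

Put $T=-\mathcal T(W_*)=(-L)^{-1}\Pi_1A_1|_N$. Since $|Tq|_L^2=\langle q,\Pi_0A_1Tq\rangle$, the lemma gives
$$|Tq|_L^2=\frac{n_*}{\rho_*}\Big(\tfrac23\psi_1^2+\tfrac12\psi_2^2+\tfrac12\psi_3^2+\tfrac56\zeta^2\Big)+\frac{\chi^2}{\rho_*n_*}.\tag{2.7}$$
In particular,
$$|Tr_1|_L^2=|Tr_3|_L^2=b:=\frac{4n_*}{9\rho_*},\qquad \langle Tr_1,Tr_3\rangle_L=\frac b2.\tag{2.8}$$

## 3. Construction of the profiles

By reflection in $x_1$, it suffices to treat 3-shocks. Write $s=u_{1,l}+\sqrt{5\theta_l/3}-\sigma$. Then $\sigma>0$ is comparable to the shock strength. In this section $\varepsilon=|U_l-U_*|+\sigma$.

**Proposition 3.1.** Theorem 1 holds, apart from the assertion $f^S\ge0$. Moreover, there is a decreasing diffeomorphism $a:\mathbb R\to(a_+,0)$, with $a(0)=-\sigma/\Lambda$ and $a_+=-\frac{2\sigma}\Lambda(1+O(\varepsilon))$, such that $p=-a'$ satisfies
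$$bp=\tfrac\Lambda2|a|(a-a_+)(1+O(\varepsilon)),\qquad |(U^S)'+pr_3|_+\le C\varepsilon p,\qquad\sum_{j=1}^k|\partial^jU^S|_+\le Cp.\tag{3.1}$$
In particular, $p\le C\sigma^2e^{-c\sigma|x|}$.

*Proof.* **Step 1: symmetric variables.** Use the unknown
$$Z=\big(\eta_g''(U_*)^{-1}(\eta_g'(U)-\eta_g'(U_l)),\ f-f_l\big),$$
and let $\mathcal F(Z)=F_1(U)-F_1(U_l)-s(U-U_l)$. Its derivative $(DF_1-s)S^{-1}$ is symmetric. We must solve
$$\mathcal F(Z)'=Q(Z),\qquad\Pi_0\mathcal F(Z)=0.\tag{3.2}$$
All maps below are smooth, uniformly in the parameters $(U_l,\sigma)$.

Let $L_l=DQ(0)$, and let $A_l$ be $D\mathcal F(0)$ at $\sigma=0$. These are within $O(\varepsilon)$ of $L$ and $A:=A_1-c_*$. The right and left 3-eigenvectors of $DF^{eq}(W_l)$ give $r\in\ker L_l$ and $\ell\in N$, both equal to $r_3+O(\varepsilon)$, with
$$\Pi_0A_lr=0,\qquad\langle\ell,A_l\,\cdot\rangle=0\ \text{ on }\ker L_l .$$
Since $\mathcal H_+=\ker L_l\oplus(\mathcal H_+\cap N^\perp)$, Lax–Milgram gives $\ell_1\in\mathcal H_+\cap N^\perp$ with
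$$\langle\ell_1,L_lZ\rangle=\langle\ell,A_lZ\rangle\quad\text{for all }Z\in\mathcal H_+.$$
We have $\ell_1=-Tr_3+O(\varepsilon)$ and $b_l:=-\langle\ell_1,A_lr\rangle=b+O(\varepsilon)$.

Set $h(Z)=\langle\ell,\mathcal F(Z)\rangle-\langle\ell_1,Q(Z)\rangle$. Then
$$h(0)=0,\qquad Dh(0)=\sigma\langle\ell,S(U_l)^{-1}\cdot\rangle,\qquad D^2h(0)(r,r)=\Lambda+O(\varepsilon).\tag{3.3}$$
To check the last identity, take $\varepsilon=0$, so that $Dh(0)=0$. Evaluating $h$ along the equilibria $E(W_*+\alpha r_3)$ gives the second derivative $\langle r_3,D^2F^{eq}(r_3,r_3)\rangle=\Lambda$.

**Step 2: reduction.** The form $\langle A\cdot,\cdot\rangle$ is nondegenerate on $\mathcal Z_*=N\oplus\mathbb RTr_3$. Indeed, it is nondegenerate on $N\cap r_3^\perp$, while $Ar_3\perp N$ and $\langle Ar_3,Tr_3\rangle=b$. Hence
$$\mathcal Y=\{g\in\mathcal H_+:\ Ag\perp\mathcal Z_*\}$$
is a closed complement of $\mathcal Z_*$, and also of $\mathcal Z=N\oplus\mathbb R\ell_1$. Since $N$ is finite-dimensional and $\mathcal Y\cap N=0$, the form $-L$ is coercive on $\mathcal Y$.

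For small $(a,g)\in\mathbb R\times\mathcal Y$, the implicit function theorem gives a unique small $\xi(a,g)\in\mathcal Z$ such that
$$Z=ar+g+\xi(a,g)\quad\text{satisfies}\quad\mathcal F(Z)-aA_lr\perp\mathcal Z.\tag{3.4}$$
This parametrizes all small $Z$ with $\Pi_0\mathcal F(Z)=0$, and $a=-\langle\ell_1,\mathcal F(Z)\rangle/b_l$. We have $\xi(0,0)=0$, and differentiating (3.4) gives
$$|\xi_a|\le C(\sigma+|a|+|g|_+),\qquad|\xi_g|\le C(\varepsilon+|a|+|g|_+).$$

It remains to test the first equation in (3.2) against $\ell_1$ and against $\mathcal Y$. This gives the equivalent system
$$a'=H(a,g),\qquad(A+\Sigma(a,g))g'-Lg=\Gamma(a,g)\ \text{ in }\mathcal Y^*,\tag{3.5}$$
where
$$H=h(Z)/b_l,\qquad A+\Sigma=D\mathcal F(Z)(I+\xi_g),\qquad\Gamma=Q(Z)-Lg-D\mathcal F(Z)(r+\xi_a)H .$$

The form $\Sigma$ is *symmetric* on $\mathcal Y$. Indeed, $D\mathcal F(Z)(I+\xi_g)g_1\perp\mathcal Z$ by (3.4), so a test vector $g_2$ may be replaced by $(I+\xi_g)g_2$.

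Both $H$ and $\Gamma$ vanish at $(0,0)$. From (3.3) and $L_lr=0$ we obtain
$$|DH|+|\Gamma_a|\le C(\sigma+|a|+|g|_+),\qquad|\Sigma|+|\Gamma_g|\le C(\varepsilon+|a|+|g|_+),\tag{3.6}$$
$$|bH_a-\sigma-\Lambda a|\le C(\varepsilon\sigma+|g|_+)\quad\text{for }|a|\le3\sigma/\Lambda.\tag{3.7}$$

**Step 3: the linear problem.** Fix a small $\nu>0$, independent of $\varepsilon$, and put
$$\|g\|_{[x]}^2=\int|g(x')|^2\operatorname{sech}(\nu(x'-x))\,dx',\qquad\|g\|_{ul}=\sup_x\sum_{j\le k+2}\|g^{(j)}\|_{[x]} .$$
Inside the integral we use the norm of the space in which the function takes values.

Let $\Sigma(x)$ be symmetric, with $\Sigma$ and $\Sigma'$ uniformly small. Test $(A+\Sigma)g'-Lg=\Gamma$ with $g\operatorname{sech}(\nu(\cdot-x))$ and integrate the first term by parts. Coercivity gives
$$\|g\|_{[x]}\le C\|\Gamma\|_{[x]}.\tag{3.8}$$
If $\|\Sigma\|_{ul}$ is small, differentiating and absorbing the commutators gives $\|g\|_{ul}\le C\|\Gamma\|_{ul}$.

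For existence, identify $\mathcal Y$ with its dual, add $-\kappa g''$ to the equation, and truncate $\Gamma$ to compact support. Lax–Milgram solves this problem in $H^1(\mathbb R;\mathcal Y)$, and the equation gives higher regularity. The estimates above are uniform in $\kappa\in(0,1]$ and in the truncation, so we may pass to a weak limit. We have not inverted $A+\Sigma$, so the sonic point causes no difficulty.

**Step 4: fixed point and uniqueness.** Given $\|g\|_{ul}\le C_0\sigma^2$, solve $a'=H(a,g)$ with $a(0)=-\sigma/\Lambda$. By (3.6)–(3.7),
$$bH=\sigma a+\tfrac\Lambda2a^2+O(\varepsilon\sigma^2).$$
This is negative at $a=-\sigma/\Lambda$ and positive at $a=-3\sigma/\Lambda$ and $a=\sigma/\Lambda$. Thus $a$ is global. It lies in $(-3\sigma/\Lambda,-\sigma/\Lambda]$ for $x\ge0$, and in $[-\sigma/\Lambda,\sigma/\Lambda)$ for $x\le0$.

Let $\tilde g$ solve the linear problem with coefficient $\Sigma(a,g)$ and source $\Gamma(a,g)$. By (3.6),
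$$\|\tilde g\|_{ul}\le C(1+C_0\varepsilon)\sigma^2,$$
with $C$ independent of $C_0$ when $C_0\varepsilon\le1$. So $g\mapsto\tilde g$ preserves the ball if $C_0$ is large and $\varepsilon$ is small.

The ball is complete for $\|\cdot\|_{[0]}$. For two inputs we have $a_1(0)=a_2(0)$, so Hardy's inequality gives $\|a_1-a_2\|_{[0]}\le C\|a_1'-a_2'\|_{[0]}$. Together with (3.6) and (3.8), this yields
$$\|a_1-a_2\|_{[0]}+\|\tilde g_1-\tilde g_2\|_{[0]}\le C\varepsilon\big(\|a_1-a_2\|_{[0]}+\|g_1-g_2\|_{[0]}\big).$$
The map is therefore a contraction, and we obtain a solution of (3.5).

The same estimate, with $\varepsilon+\varepsilon_2$ in place of $\varepsilon$, shows that two $C^1$-small solutions of (3.5) with the same $a(0)$ coincide.

**Step 5: monotonicity.** Differentiate the $g$-equation $j$ times, for $1\le j\le k+1$. Using $a'=H$, the resulting source is bounded by $C\varepsilon(|a'|+\sum_{1\le i\le j}|g^{(i)}|_+)$. Define
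$$p^*(x)=\sup_{x'}e^{-\nu|x-x'|/4}|a'(x')| .$$
Then (3.8) and Sobolev's inequality give
$$\sum_{j=1}^k|g^{(j)}(x)|_+\le C\varepsilon\|a'\|_{[x]}\le C\varepsilon p^*(x).\tag{3.9}$$
Hence $|a''|=|H_aa'+H_gg'|\le C\sigma p^*$.

We claim that $p^*=|a'|$. The supremum is positive and attained, because $a'$ is bounded and $a'(0)<0$. Suppose it is attained at some $x'\ne x$. The triangle inequality gives $p^*(x')=|a'(x')|$, and the first-order condition gives $|a''(x')|=\frac\nu4|a'(x')|$. This contradicts $|a''|\le C\sigma p^*$ for small $\sigma$.

So $p=-a'=p^*>0$. Now (3.9) and $a'=H$ give the last two bounds in (3.1).

**Step 6: end states and shape.** Since $p$ is integrable, $Z$ has limits at $\pm\infty$. By (3.2), they are equilibria satisfying the Rankine–Hugoniot conditions with $U_l$ at speed $s$. These conditions reduce to a quadratic equation for $\tau$, so their only solutions are $U_l$ and $U_r$. The two limits are distinct, and $a=0$ at $U_l$ while $a(+\infty)<0$. Thus the limits are $U_l$ and $U_r$, in that order.

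Regard $ba'$ as a function of $a\in(a_+,0)$. It vanishes at both endpoints. By (3.6), (3.7) and (3.9), its derivative is $\sigma+\Lambda a+O(\varepsilon\sigma)$. Integrating over the whole interval gives the formula for $a_+$. Integrating from the nearer endpoint gives the first formula in (3.1).

Finally, any other $C^1$-small profile passes through $a=-\sigma/\Lambda$. By Step 4 it is a translate of this one. ∎

## 4. The composite wave

Let $\delta_i\le C\delta$ be the strengths of the three waves. From now on $\varepsilon$ is a small constant, and we assume
$$0<\delta\le\varepsilon^2,\qquad X_i(0)=0,\qquad|\dot X_i|\le C\varepsilon.$$
Write $W^i=\Pi_0U^i$. To each wave we attach a function $p_i\geq0$, with $p_i=0$ if the wave is absent.

**Shocks** (set $\varsigma_i=-1$). Write the profile in its own mass coordinate and evaluate it at $y-s_it-X_i(t)$, where $s_i=\lambda_i+O(\delta)$ is its Lagrangian speed. Put $p_i=|a_y|$. Then $\int p_i\simeq\delta_i$, $p_i\le C\delta_i^2$ and $\mathcal P[U^i]=-\dot X_iU^i_y$.

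Write $[h]_i=\int p_ih\,dy\big/\int p_i\,dy$. We use the inequality
$$\int_0^1\Big|h-\int_0^1h\Big|^2dx\le\frac12\int_0^1x(1-x)|h'|^2dx$$
from [KV], which follows by expanding in Legendre polynomials. Taking $a$ as the variable and using (3.1), we get
$$b\int h_y^2\,dy\ge(1-C\varepsilon)\Lambda\int p_i(h-[h]_i)^2dy.\tag{4.1}$$

**Rarefactions** (set $\varsigma_i=1$ and $X_i=0$). Following [MN], solve $B_t+BB_y=0$ with
$$B(0,y)=B_0(y)=\tfrac12(B_++B_-)+\tfrac12(B_+-B_-)\tanh y,$$
where $B_\pm$ are the Lagrangian speeds of the edges of the fan. Let $W^i$ be the point of the rarefaction curve with speed $B$. Set
$$U^i=E(W^i)+\mathcal T(W^i)W^i_y,\qquad p_i=B_y/\Lambda .$$
Along characteristics, $B_y=B_0'/(1+tB_0')$, and $|\partial_y^jB|\le C_jB_0'/(1+tB_0')^{j+1}$ for $j\ge2$. Hence, for $j\ge2$,
$$|\partial_y^jB|\le CB_y,\qquad\|B_y\|_{L^\infty}+\|\partial^j_yB\|_{L^1\cap L^\infty}\le C\min\{\delta,(1+t)^{-1}\}.\tag{4.2}$$
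The first-order terms in (2.4) cancel by (2.6), and those in (2.3) cancel by construction. Thus
$$|\Pi_0\mathcal P[U^i]|+|R(U^i)_y|\le C(|B_{yy}|+B_y^2),\qquad\sum_{j\le3}|\partial_y^j\mathcal P[U^i]|_-\le C\Big(B_y^2+\sum_{j=2}^5|\partial^j_yB|\Big).\tag{4.3}$$

**The contact wave.** Let $P_c,u_c$ be the common pressure and velocity of $U_{m\pm}$. Take the self-similar solutions, with the end values of $U_{m\pm}$, of
$$Y_t=P_cY_{yy},\qquad\theta_t=(\kappa\theta_y)_y,\qquad\kappa=\frac{P_cY}{3(1-Y)} .$$
They are explicit in $\xi=y/\sqrt{1+t}$:
$$Y'\propto e^{-\xi^2/(4P_c)},\qquad\kappa\theta'\propto\exp\Big(-\int_0^\xi\frac{\xi'\,d\xi'}{2\kappa}\Big).$$
Complete $W^2$ by $\tau=\theta/P_c$ and $u=(u_c+\kappa\theta_y/P_c)\mathbf e_1$, and put $U^2=E(W^2)+\mathcal T(W^2)W^2_y$. For a small fixed $\beta>0$, set
$$\mathsf k=(1+t)^{-1/2}e^{-\beta y^2/(1+t)},\qquad p_2=\delta_2(1+t)^{1/2}\mathsf k^2 .$$
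We have $\tau_t=u_{1y}$ and $P\equiv P_c$. By Lemma 2.1, all terms of order $(1+t)^{-1}$ in (2.3) cancel. Using (2.4) and (2.6) as before,
$$|\Pi_0\mathcal P[U^2]|\le C\delta(1+t)^{-1/2}\mathsf k^2,\qquad\sum_{j\le3}|\partial^j_y\mathcal P[U^2]|_-+|W^2_t|+|u_y|+|R(U^2)_y|\le C\delta\mathsf k^2.\tag{4.4}$$

**Common bounds.** All three waves satisfy $\|p_i\|_{L^1\cap L^\infty}\le C\delta$ and
$$|m(U^i)|_++\sum_{j=1}^4|\partial_y^jU^i|_++\sum_{j=0}^2|\partial_y^jU^i_t|_+\le Cp_i.\tag{4.5}$$
For $i=1,3$,
$$W^i_y=\varsigma_ip_i(r_i+O(\varepsilon)),\qquad W^i_t=-(\lambda_i+O(\varepsilon))W^i_y.\tag{4.6}$$

Let $p=p_1+p_2+p_3$, and let bars denote quantities computed from $\bar U$. Define the residual $e$ by
$$\mathcal P[\bar U]=e-\sum_i\dot X_iU^i_y.$$
With a small fixed $c_0>0$, set
$$\iota=\delta\sum_i\delta_i\exp\big(-c_0\delta_i(t+|y|)\big),$$
$$e_*=\sum_ip_i|\bar U-U^i|_++\sum_{\rm rarefactions}(|B_{yy}|+B_y^2)+\delta(1+t)^{-1/2}\mathsf k^2 .$$

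**Lemma 4.1.** We have $|\bar m|_+\le C(p+\iota)$ and $|\Pi_0e|\le Ce_*$. The function
$$\Theta(t)=\delta^{-1/2}\big(\|e\|_{3,-}^2+\|\iota\|^2\big)+\|e_*\|_{L^1}^{4/3}$$
satisfies $\int\Theta\,dt\le C\delta^{1/3}$. Moreover,
$$|\bar R_y|+\Big|\bar\theta_t+\tfrac{\sqrt2}3\sum_{i=1,3}\varsigma_ip_i\Big|+\Big|\bar u_{1y}-\tfrac1{\sqrt2}\sum_{i=1,3}\varsigma_ip_i\Big|\le C\varepsilon(p_1+p_3+\mathsf k^2)+Ce_*.\tag{4.7}$$

*Proof.* Assign the sectors $y<-c_*t/2$, $|y|\le c_*t/2$ and $y>c_*t/2$ to waves 1, 2 and 3. Outside its sector, both $p_i$ and the distance from $U^i$ to its end state on that side are at most $C\delta_i\exp(-c_0\delta_i(t+|y|))$. The integral of $p_i$ outside its sector is at most $C\delta_i\exp(-c_0\delta_it)$. Therefore
$$\sum_ip_i|\bar U-U^i|_++\sum_{i\ne j}p_ip_j\le C\iota,\qquad\sum_i\int p_i|\bar U-U^i|_+dy\le C\delta\sum_i\delta_i\exp(-c_0\delta_it).\tag{4.8}$$

In sector $i$, write $\bar U=U^i+\sum_{j\ne i}d_j$, where $d_j$ is the deviation of $U^j$ from its end state on that side. The maps $Q$ and $m$ vanish at the end states, and their derivatives vary by $O(\delta)$. Hence
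$$\Big|Q(\bar U)-\sum_jQ(U^j)\Big|_-+\Big|\bar m-\sum_jm(U^j)\Big|_+\le C\delta\sum_{j\ne i}|d_j|_+\le C\iota .$$
This proves the bound on $\bar m$.

The residual $e$ is the sum of the residuals in (4.3)–(4.4) and of
$$\sum_i(\mathcal A(\bar U)-\mathcal A(U^i))U^i_y-\Big(Q(\bar U)-\sum_iQ(U^i)\Big).$$
By the preceding bound, (4.5) and (4.8), this expression and its first three derivatives are $O(\iota)$. Since $\Pi_0Q=0$, its $\Pi_0$-part is $O(e_*)$.

Now $\int\|\iota\|^2dt\le C\delta^2$, and $\int_0^\infty\min\{\delta,(1+t)^{-1}\}^\gamma dt\le C\delta^{\gamma-1}$ for $\gamma=2$ and $\gamma=\frac43$. With (4.2)–(4.4) and (4.8), this gives the bound on $\Theta$.

For (4.7), expand each derivative by the chain rule, and replace $\bar U$ by $U^i$ in the coefficient of the $i$-th term. This costs $Ce_*$. Then use (4.3), (4.4) and (4.6). For shocks, also use $DR(U_*)r_i=0$. ∎

## 5. The a priori estimate

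We work in the variables $(y,x_2,x_3)$, with $\partial_1=\partial_y$. Set
$$z=U-\bar U,\qquad w=\Pi_0z,\qquad\mu=m(U)-\bar m,\qquad V=V(W^0),\qquad q=V-\bar V .$$
In this section $\tau,u,\theta,Y,P$ refer to the averaged state $V$.

For $i=1,3$, let $\alpha_i=\langle q,r_i\rangle$ and $q_i^\perp=q-\alpha_ir_i$. For each shock, define the shift by
$$\dot X_i=\Lambda[\alpha_i]_i,\qquad X_i(0)=0.\tag{5.1}$$
The right side is continuous in $t$, locally Lipschitz in the shifts, and bounded by $C\|z\|_{L^\infty}$. Put
$$\mathcal G=\int(p_1+p_3)|q|^2,\qquad\mathcal K=\int\mathsf k^2|q|^2,$$
$$\mathcal D_0=\|\nabla w\|_2^2+\|\mu\|_{3,+}^2+\mathcal G,\qquad\mathcal D=\mathcal D_0+\mathcal K .$$

**Proposition 5.1.** There are $\varepsilon,C>0$ such that, if $\delta\le\varepsilon^2$ and $\|z\|_3\le\varepsilon$ on $[0,t_0]$, then
$$\sup_{[0,t_0]}\|z\|_3^2+\int_0^{t_0}\mathcal D\,dt\le C\big(\|z(0)\|_3^2+\delta^{1/3}\big).$$

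*Proof.* Let $\varpi=\varepsilon\mathcal D+\Theta$. Call a term *negligible* in a given norm if its squared norm is at most $C\varepsilon\varpi$. The pairing of a negligible term with another one, or with a term of norm $O(\mathcal D^{1/2})$, is $O(\varpi)$.

**Step 1: perturbation equations.** We have $q=w^0+O(\varepsilon|w^0|)$ and $z=\mu+E(W)-E(\bar W)$. Poincaré's inequality on $\mathbb T^2$ and the bound $\delta_i\dot X_i^2\le C\mathcal G$ give
$$\|pz\|^2+\sum_i\dot X_i^2\|p_i\|^2\le C\delta\mathcal D,\qquad\sum_i|\dot X_i|\int p_i|q|\le C\mathcal G.\tag{5.2}$$

We use the following product estimate repeatedly. If $\Psi$ is smooth, then
$$\nabla\big(\Psi(U)-\Psi(\bar U)\big)=D\Psi(U)\nabla z+\big(D\Psi(U)-D\Psi(\bar U)\big)\nabla\bar U.$$
By (4.5) and the algebra property of $H^2(\Omega)$, this equals $D\Psi(U_*)\nabla z$ up to an $H^2$ error of size $C\varepsilon\|\nabla z\|_2+C\|pz\|$.

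It follows that $\|\nabla z\|_{2,+}^2\le C\mathcal D$. Also, $\nabla(z-w-\mu)$ is negligible in $\|\cdot\|_{2,+}$, and $q_y-w_y^0$ is negligible in $L^2$. The one-dimensional Sobolev inequality gives
$$\int e_*|q|\le C\|q\|^{1/2}\|q_y\|^{1/2}\|e_*\|_{L^1}\le C\|q\|^2\|q_y\|^2+C\|e_*\|_{L^1}^{4/3}\le C\varpi.\tag{5.3}$$

By (1.2), the system reads $U_t+\sum_j\mathcal A_j\partial_jU=Q(U)$, where $\mathcal A_1=\tau^{-1}(DF_1(U)-u_1)$ and $\mathcal A_j=DF_j(U)$ for $j=2,3$. Using (2.2),
$$z_t+\sum_j\mathcal A_j\partial_jz=L\mu+\mathfrak n,\tag{5.4}$$
where
$$\mathfrak n=(\mathcal L(U)-L)\mu+(\mathcal L(U)-\mathcal L(\bar U))\bar m-(\mathcal A_1-\mathcal A(\bar U))\bar U_y-e+\sum_i\dot X_iU_y^i .$$
Sobolev product estimates give
$$\|\mathfrak n\|_{3,-}\le C\Big(\varepsilon\mathcal D^{1/2}+\|pz\|+\|\iota\|+\|e\|_{3,-}+\sum_i|\dot X_i|\|p_i\|\Big),$$
so $\mathfrak n$ is negligible in $\|\cdot\|_{3,-}$.

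Since $w_t=\Pi_0z_t$ and $\mu_t=\Pi_Wz_t-(DE(W)-DE(\bar W))\bar W_t$, we also have
$$w_t+\Pi_0\sum_jA_j\partial_j(w+\mu)=\mathfrak n_0,\qquad\mu_t+\Pi_1\sum_jA_j\partial_j(w+\mu)=L\mu+\mathfrak n_1,\tag{5.5}$$
with $\mathfrak n_0,\mathfrak n_1$ negligible in $\|\cdot\|_{2,-}$.

Finally, average the conservation laws over $\mathbb T^2$, pass to the mass coordinate, and subtract (2.3) for $\bar U$. This gives the exact equation
$$q_t+(\Phi(V)-\Phi(\bar V))_y+J_y=\Upsilon,\tag{5.6}$$
where
$$J=R(U)^0-\bar R+F^{eq}(W)^0-F^{eq}(W^0),\qquad\Upsilon=DV(\bar W)\Big(\sum_i\dot X_iW^i_y-\Pi_0e\Big).$$
The last difference in $J$ is quadratic in $W-W^0=w-w^0$. By Poincaré's inequality and (2.2), $J-\Pi_0A_1\mu^0$ is negligible in $L^2$.

**Step 2: derivatives.** Let
$$\mathcal E_1=\frac12\sum_{1\le|\alpha|\le3}\int\langle S(U)\partial^\alpha z,\partial^\alpha z\rangle.$$
Differentiate (5.4) and test with $S\partial^\alpha z$. At top order this is justified by Friedrichs mollification in space.

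The operators $S\mathcal A_j$ are symmetric. Both $S_t$ and $\partial_j(S\mathcal A_j)$ are $O(\varepsilon)$ as maps $\mathcal H_+\to\mathcal H$, and $\|[\partial^\alpha,\mathcal A_j]\partial_jz\|\le C\varepsilon\|\nabla z\|_{2,+}$. By Step 1 and (2.1),
$$\dot{\mathcal E}_1+c\|\nabla\mu\|_{2,+}^2\le C\varpi.\tag{5.7}$$

**Step 3: macroscopic gradients.** For a frequency $\xi\ne0$, put
$$A_\xi=\sum_j\xi_jA_j/|\xi|,\qquad\mathsf A=\Pi_0A_\xi|_N,\qquad\mathsf B=\Pi_1A_\xi|_N.$$
In the direction $\mathbf e_1$, (2.7) shows that $\mathsf Bq=0$ forces $\psi=\zeta=\chi=0$. By (2.5), $\mathsf{BA}q=0$ then forces $\phi=0$. Rotational invariance gives $|q|\le C(|\mathsf Bq|+|\mathsf{BA}q|)$ in every direction.

Take the Fourier transform of (5.5), and write $\Xi=(1+|\xi|)|\hat\mu|_++|\hat{\mathfrak n}_0|+|\hat{\mathfrak n}_1|_-$. Then
$$\frac d{dt}\operatorname{Re}\langle\hat\mu,i|\xi|\mathsf B\hat w\rangle\le-|\xi|^2|\mathsf B\hat w|^2+C\Xi(|\xi||\hat w|+\Xi),$$
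$$\frac d{dt}\operatorname{Re}\langle\mathsf B\hat w,i|\xi|\mathsf{BA}\hat w\rangle\le-|\xi|^2|\mathsf{BA}\hat w|^2+C|\xi|^2|\mathsf B\hat w||\hat w|+C\Xi|\xi||\hat w| .$$
Add a small multiple of the second inequality to the first, apply Young's inequality, and integrate against $(1+|\xi|^2)^2$. We obtain a functional $I_1$, with $|I_1|\le C\|z\|_3^2$, such that
$$\dot I_1+c\|\nabla w\|_2^2\le C\|\mu\|_{3,+}^2+C\varpi.\tag{5.8}$$

**Step 4: the sharp effective viscosity.** Let $I_0=\int\langle\mu^0,Tw^0_y\rangle\,dy$, and write $\|\cdot\|_L^2=\int|\cdot|_L^2dy$. Use the average of (5.5), and integrate the term containing $w^0_{ty}$ by parts. This gives
$$\dot I_0+\|Tw_y^0\|_L^2\le\|\mu^0\|_L\|Tw^0_y\|_L+C\|\nabla\mu\|\mathcal D^{1/2}+C\varpi .$$
Hence
$$2\dot I_0+\|Tq_y\|_L^2\le\|\mu^0\|_L^2+C\|\nabla\mu\|\mathcal D^{1/2}+C\varpi.\tag{5.9}$$

This dissipation suffices for two shocks at once. Let
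$$h_i=b^{-1}\langle Tq,Tr_i\rangle_L=\alpha_i+O(|q_i^\perp|).$$
By (2.8), the Gram matrix of the two vectors $Tr_i/\sqrt b$ has largest eigenvalue $3/2$. Therefore $|Tq_y|_L^2\ge\frac23b(h_{1y}^2+h_{3y}^2)$. Since $\frac78\cdot\frac23>\frac{13}{24}$, (4.1) gives
$$\tfrac78\|Tq_y\|_L^2\ge\sum_{\rm shocks}\int p_i\Big(\tfrac{13}{24}\Lambda(\alpha_i-[\alpha_i]_i)^2-C|q_i^\perp|^2\Big).\tag{5.10}$$

**Step 5: relative entropy.** Let
$$\eta(V)=-\ln\tau-\tfrac32\ln\theta+Y\ln Y+(1-Y)\ln(1-Y).$$
Then $D\eta\,D\Phi=0$, and $\eta''(V_*)$ is the inner product in (2.5). For any function $\Psi$, write $\Psi(V|\bar V)=\Psi(V)-\Psi(\bar V)-D\Psi(\bar V)q$. We have
$$D\eta=\Big(-\frac1\tau,\frac u\theta,-\frac1\theta,\ln\frac Y{1-Y}\Big),\qquad(Pu_1)(V|\bar V)=\bar u_1P(V|\bar V)+(P-\bar P)(u_1-\bar u_1).$$
So the relative entropy identity for (5.6), multiplied by $\bar\theta$, is
$$
\begin{aligned}
&\big(\bar\theta\eta(V|\bar V)\big)_t+\big((P-\bar P)(u_1-\bar u_1)\big)_y=\bar\theta_t\eta(V|\bar V)-\bar u_{1y}P(V|\bar V)\\
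&\qquad-\bar\theta\big(D\eta(V)-D\eta(\bar V)\big)J_y-\bar\theta\,(D\eta)(V|\bar V)\bar R_y+\bar\theta\,\eta''(\bar V)(q,\Upsilon).
\end{aligned}\tag{5.11}
$$
The terms containing $\bar\theta_y$, which decays too slowly in the contact wave, have cancelled. This is the reason for using the coordinate (1.2).

For a large constant $K$, multiply (5.11) by the weight
$$\omega=1+K\int_{-\infty}^y(p_3-p_1)\,dy'=1+O(K\delta)$$
and integrate in $y$. Below, only the constants multiplying $\varpi$ depend on $K$. The following evaluations hold up to $O(\varpi)$.

*(a) Derivatives of the weight.* We have $\partial_t\int_{-\infty}^yp_i=-(\lambda_i+O(\varepsilon))p_i$. The entropy and its flux are $\frac12|q|^2$ and $\frac12\langle A_1q,q\rangle$, up to $O(\varepsilon|q|^2)$. These terms contribute
$$\frac K2\int\Big(p_3\langle(A_1-c_*)q,q\rangle-p_1\langle(A_1+c_*)q,q\rangle\Big)\le-\frac{c_*K}2\sum_{i=1,3}\int p_i|q_i^\perp|^2 .$$

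*(b) Compression and expansion.* We have $P(V|\bar V)=\phi^2-\phi\zeta-\frac13|\psi|^2+O(\varepsilon|q|^2)$. By (4.7) and (5.3), the first two terms on the right of (5.11) contribute
$$-\sum_{i=1,3}\varsigma_i\int p_i\mathcal Q(q),\qquad\mathcal Q(q)=\tfrac1{\sqrt2}\big(\tfrac13|q|^2+\phi^2-\phi\zeta-\tfrac13|\psi|^2\big).$$
Since $\mathcal Q(r_i)=\Lambda/2$, we have $\mathcal Q(q)=\frac\Lambda2\alpha_i^2+O(|q_i^\perp||q|)$.

*(c) Shifts and residuals.* The $\bar R_y$ term is $O(\varpi)$ by (4.7) and (5.3). By (4.6) and (5.1)–(5.3), the $\Upsilon$ term contributes
$$-\Lambda\sum_{\rm shocks}[\alpha_i]_i^2\int p_i.$$

*(d) Microscopic flux.* After integration by parts, the $J_y$ term contributes $\int\langle w^0_y,A_1\mu^0\rangle$. It cancels against the corresponding term obtained by testing the averaged $\mu$-equation with $\mu^0$:
$$\frac12\frac d{dt}\|\mu^0\|^2+\int\langle A_1w_y^0,\mu^0\rangle+\|\mu^0\|_L^2=O(\varpi).$$

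Let $\mathcal E_0=\int\omega\bar\theta\eta(V|\bar V)+\frac12\|\mu^0\|^2$. Add $\frac78$ times (5.9) to (a)–(d), and use (5.10). For a shock,
$$\int p_i\Big(\tfrac{13}{24}(\alpha_i-[\alpha_i]_i)^2+[\alpha_i]_i^2-\tfrac12\alpha_i^2\Big)\ge\tfrac1{24}\int p_i\alpha_i^2 .$$
For a rarefaction, the $\alpha_i^2$ term already has the good sign. Fix $K$ so large that (a) absorbs all terms containing $q_i^\perp$. Then
$$\frac d{dt}\big(\mathcal E_0+\tfrac74I_0\big)+\tfrac18\|\mu^0\|_L^2+c\,\mathcal G\le C\|\nabla\mu\|\mathcal D^{1/2}+C\varpi.\tag{5.12}$$

**Step 6: the contact region.** By Step 1 and (4.7),
$$\|q_y\|^2+\|J\|^2+\|pq\|^2+\int\big(|q||\Upsilon|+|\bar R_y||q|^2\big)\le C(\mathcal D_0+\varpi).\tag{5.13}$$

We first control the acoustic components. Let $\gamma_1=\int_{-\infty}^y\mathsf k^2$. Then
$$\gamma_1\le C(1+t)^{-1/2},\qquad|\partial_t\gamma_1|\le C(1+t)^{-3/2},\qquad\gamma_1p\le C(p_1+p_3+\delta\mathsf k^2).$$
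Let $\bar A=D\Phi(\bar V)$ and $\bar\eta''=\eta''(\bar V)$, so that $\bar\eta''\bar A$ is symmetric. Write (5.6) as
$$q_t+(\bar Aq)_y+(\Phi(V|\bar V)+J)_y=\Upsilon.$$
Test it with $-\gamma_1\bar\eta''\bar Aq$ and integrate both flux terms by parts. With $I'=-\frac12\int\gamma_1\bar\eta''(\bar Aq,q)$, we get
$$
\begin{aligned}
\dot I'+\tfrac12\int\mathsf k^2\bar\eta''(\bar Aq,\bar Aq)\le{}&C\int(|\partial_t\gamma_1|+\gamma_1p)|q|^2+C\int|q||\Upsilon|\\
&+C\int\big(\mathsf k^2|q|+\gamma_1p|q|+\gamma_1|q_y|\big)\big(|q|^2+|J|\big).
\end{aligned}
$$
The only cubic term that is not localized satisfies
$$\int\gamma_1|q_y||q|^2\le C(1+t)^{-1/2}\|q\|^{3/2}\|q_y\|^{3/2}\le C\|q_y\|^2+C(1+t)^{-2}\|q\|^6 .$$

For the remaining components, let $\Psi(V)=(u_2,u_3,\ln\tau+\frac32\ln\theta,Y)$ and $h=\Psi(V)-\Psi(\bar V)$. Since $D\Psi\,D\Phi=0$,
$$h_t=-D\Psi(V)J_y-(D\Psi(V)-D\Psi(\bar V))\bar R_y+D\Psi(\bar V)\Upsilon .$$
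The function $\gamma_2=\int_{-\infty}^y\mathsf k$ is bounded and satisfies $4\beta\,\partial_t\gamma_2=\mathsf k_y$. With $I''=\frac12\int\gamma_2^2|h|^2$, integration by parts gives
$$
\begin{aligned}
\dot I''+\frac1{4\beta}\int\mathsf k^2|h|^2\le{}&C\int\mathsf k|q|\big(|q_y|+p|q|+|J|\big)+C\int\big(|q_y|+p|q|\big)|J|\\
&+C\int\big(|\bar R_y||q|^2+|q||\Upsilon|\big).
\end{aligned}
$$

By (2.5), $|q|^2\le C(|\bar Aq|^2+|h|^2)$. Put $I_2=I'+I''$, so that $|I_2|\le C\|z\|^2$. By (5.13) and Young's inequality,
$$\dot I_2+c\,\mathcal K\le C\mathcal D_0+C\varpi+C(1+t)^{-3/2}\|z\|^2.\tag{5.14}$$

**Step 7: closing the estimate.** Set
$$\mathcal E=\mathcal E_0+\tfrac74I_0+\kappa_1I_1+\kappa_1^2I_2+K_1\mathcal E_1 .$$
We have $|I_0|\le C\|\mu^0\|\|\nabla z\|$. Poincaré's inequality on $\mathbb T^2$ gives
$$\|\mu\|_{3,+}^2\le C\big(\|\mu^0\|_L^2+\|\nabla\mu\|_{2,+}^2\big),\qquad\|z\|_3^2\simeq\mathcal E_0+\mathcal E_1.$$
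Choose $\kappa_1$ small and then $K_1$ large. Then $\mathcal E\simeq\|z\|_3^2$, and (5.7), (5.8), (5.12) and (5.14) yield
$$\dot{\mathcal E}+c\mathcal D\le C\varepsilon\mathcal D+C\Theta+C(1+t)^{-3/2}\mathcal E .$$
Finally choose $\varepsilon$ small. Gronwall's inequality and Lemma 4.1 complete the proof. ∎

## 6. Proofs of the theorems

**Local existence.** Suppose that $U_0-U^\sharp\in H^3$ and that
$$\|U_0-U_*\|_{L^\infty}+\|\nabla U_0\|_2+\|m(U_0)\|\tag{6.1}$$
is small. Then there is a unique solution in the class of Theorem 2 on a time interval of fixed length. This follows from the standard iteration, which we recall.

Let $\tilde U=E(\tilde W)$, where $\tilde W$ is a unit-scale mollification of $(\Pi_0U_0)^0$. Then $Q(\tilde U)=0$, and $\|U_0-\tilde U\|_3+\|\nabla\tilde U\|_{3,+}$ is small. Freeze the gas coefficients and the gas source at the previous iterate.

The gas equations become a linear symmetric hyperbolic system, solvable in $H^3$ [K]. The kinetic equation becomes a linear Fokker–Planck equation. Its collision form is bounded on $\mathcal H_+$ and is at most $-c|f|_+^2+C|f|^2$, so it is solvable by Lions' variational method, as in [D].

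The $H^3$ energy estimate keeps the iterates in a small ball of $C_tH^3(\mathcal H)\cap L^2_tH^3(\mathcal H_+)$ around $\tilde U$. The $L^2$ estimate for differences gives contraction and uniqueness. Testing the kinetic equation with $\min(f,0)/M$ shows that $f\geq0$ is preserved.

**Proof of Theorem 2.** We may assume $\delta>0$. The map (1.2) is bi-Lipschitz, with $\partial_{x_1}^2y$ small in $H^2$, so it preserves $H^3$ norms up to constants. By (3.1) and Section 4,
$$\|z(0)\|_3\le C\big(\|U_0-U^\sharp\|_3+\delta^{1/2}\big).$$
While $\|z\|_3\le\varepsilon$, the quantity (6.1) for $U(t)$ is $O(\varepsilon)$. If $\varepsilon_0$ is small, Proposition 5.1 improves this bound to $\|z\|_3\le\varepsilon/2$. So the solution and the shifts are global, and the stated uniform bound holds.

Next, $\mathcal E_1\le C\mathcal D$ is integrable in time, and $\dot{\mathcal E}_1\le C\varpi\in L^1(0,\infty)$ by (5.7). Hence $\mathcal E_1\to0$. Splitting $z$ into $z^0$ and $z-z^0$ gives
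$$\|z\|_{L^\infty}^2\le C\|z\|\|\nabla z\|+C\|\nabla z\|_1^2\longrightarrow0 .$$
By (5.1), $\dot X_i\to0$. ∎

**Proof of Theorem 1.** After Proposition 3.1, only $f^S\ge0$ remains. The proof of Theorem 2 did not use this sign. Apply Theorem 2 with $U_-=U_l$, $U_+=U_r$ and $U_0=U^\sharp$, whose kinetic component is nonnegative. Then $\bar U$ is a translate of the profile. By uniform convergence, every value of the profile is a limit in $\mathcal H$ of states with $f\ge0$. Hence $f^S\ge0$. ∎

## References

- [ABN] D. Albritton, J. Bedrossian, M. Novack, *Kinetic shock profiles for the Landau equation*, arXiv:2402.01581.
- [B+] L. Boudin et al., *Fluid-particles flows: a thin spray model with energy exchanges*, ESAIM Proc. 28 (2009).
- [BZ] K. Beauchard, E. Zuazua, *Large time asymptotics for partially dissipative hyperbolic systems*, Arch. Ration. Mech. Anal. 199 (2011).
- [CE] J. Cheng, N. Eun, *Long-time behavior towards generic Riemann solutions for radiative Euler equations*, arXiv:2610.41106.
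- [CN] R. Caflisch, B. Nicolaenko, *Shock profile solutions of the Boltzmann equation*, Comm. Math. Phys. 86 (1982).
- [D] P. Degond, *Global existence of smooth solutions for the Vlasov–Fokker–Planck equation in 1 and 2 space dimensions*, Ann. Sci. École Norm. Sup. 19 (1986).
- [DL] R. Duan, S. Liu, *Cauchy problem on the Vlasov–Fokker–Planck equation coupled with the compressible Euler equations through the friction force*, Kinet. Relat. Models 6 (2013).
- [DR] K. Domelevo, J.-M. Roquejoffre, *Existence and stability of travelling wave solutions in a kinetic modelling of two-phase flows*, C. R. Acad. Sci. Paris Sér. I 324 (1997).
- [GLM] T. Goudon, P. Lafitte, C. Mascia, *Shock profiles for hydrodynamic models for fluid-particles flows in the flowing regime*, arXiv:2306.01330.
- [HLM] F. Huang, J. Li, A. Matsumura, *Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier–Stokes system*, Arch. Ration. Mech. Anal. 197 (2010).
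- [K] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Ration. Mech. Anal. 58 (1975).
- [KMV] Y.-S. Kwon, J. Meng, A. Vasseur, *$a$-contraction applied to the time-asymptotic stability of weak shocks for a general 1-D viscous system*, arXiv:2611.01258.
- [KV] M.-J. Kang, A. Vasseur, *Contraction property for large perturbations of shocks of the barotropic Navier–Stokes system*, J. Eur. Math. Soc. 23 (2021).
- [KVW] M.-J. Kang, A. Vasseur, Y. Wang, *Time-asymptotic stability of generic Riemann solutions for compressible Navier–Stokes–Fourier equations*, Arch. Ration. Mech. Anal. 249 (2025).
- [LNX] F. Li, J. Ni, Z. Xin, *Enhanced stability and asymptotic limits to the non-isentropic compressible fluid-particle interaction model with thermal effects*, arXiv:2607.17115.
- [LWaW] H.-L. Li, T. Wang, Y. Wang, *Wave phenomena to the three-dimensional fluid-particle model*, Arch. Ration. Mech. Anal. 243 (2022).
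- [LWW] H. Li, D. Wang, T. Wang, *Large-time behavior and stability of planar rarefaction waves for the three-dimensional full fluid-particle system*, arXiv:2611.38570.
- [LY] T.-P. Liu, S.-H. Yu, *Boltzmann equation: micro-macro decompositions and positivity of shock profiles*, Comm. Math. Phys. 246 (2004).
- [MN] A. Matsumura, K. Nishihara, *Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas*, Japan J. Appl. Math. 3 (1986).
- [MTZ] G. Métivier, B. Texier, K. Zumbrun, *Existence of quasilinear relaxation shock profiles*, arXiv:0908.4048.
- [PZ] A. Pogan, K. Zumbrun, *Center manifolds for a class of degenerate evolution equations and existence of small amplitude kinetic shocks*, arXiv:1612.05676.
- [WY] Y. Wang, Q. Yu, *Time-asymptotic stability of generic Riemann solutions for Boltzmann equation*, arXiv:2501.04399.
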